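\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\bR{\mathbb{R}}
\def\bC{\mathbb{C}}
\def\bZ{\mathbb{Z}}
\def\bP{\mathbb{P}}
\def\bE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\cF{\mathcal{F}}
\def\cK{\mathcal{K}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cW{\mathcal{W}}
\def\sn{\mathsf{n}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\htr{h_{\rm trap}}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title[Large deviations for mean-field fermions]{The large deviation rate function for the mean-field dynamics of fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A gas of $N$ fermions in $\bR^d$ is prepared in a harmonic trap and then evolves in the mean-field regime, with analytic potentials of arbitrary strength. We prove that, at every time, averages of analytic one-particle observables satisfy a large deviation principle near their mean at speed $N^{1+1/d}$. The rate function is analytic and is determined exactly by a Riemann--Hilbert problem for the Vlasov equation. For closed shells we also obtain the asymptotics of all cumulants.
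\end{abstract}

\maketitle

\section{Introduction and main results}

\subsection{Introduction}
For fermions in $\bR^d$, $d\geq1$, the mean-field limit comes with a semiclassical parameter $\hbar=N^{-1/d}$. The antisymmetric wave function $\psi_{N,t}\in L^2_{\rm a}(\bR^{dN})$ solves
\begin{align}\label{eq:Schroe}
i\hbar\partial_t\psi_{N,t}=H_N\psi_{N,t},\qquad
H_N=\sum_{j=1}^N\Big(-\frac{\hbar^2}{2}\Delta_{x_j}+V(x_j)\Big)+\frac1N\sum_{i<j}v(x_i-x_j).
\end{align}
We take $v$ real, even, and analytic in the sense that
\begin{align}\label{eq:ass-v}
v(x)=\int e^{ik\cdot x}\,\hat v(dk),\qquad \int e^{2r_*|k|}\,|\hat v|(dk)<\infty
\end{align}
for a measure $\hat v$ and some $r_*>0$. The external potential is $V=V_0+V_1$, where $V_0$ is a real quadratic form and $V_1$ is a real function satisfying \eqref{eq:ass-v}. Both may vanish. There is no condition on the sign or size of the potentials.

The gas is prepared in a harmonic trap with commensurate frequencies,
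\[
\htr(x,p)=\frac12\sum_{j=1}^d\big(p_j^2+\Omega_j^2x_j^2\big),\qquad \Omega_j\in\{1,2,\dots\}.
\]
Let $\Op$ denote the semiclassical Weyl quantization. The eigenvalues of $\sn=\hbar^{-1}\Op(\htr)-\frac12\sum_j\Omega_j$ are non-negative integers. Let $M$ be the largest integer for which the Fermi projection $\omega=\one(\sn<M)$ has rank at most $N$. Then $\hbar M\to\mu=(d!\,\Omega_1\cdots\Omega_d)^{1/d}$. With $\omega^\perp=1-\omega$, the operator
\[
\cN=d\Gamma(\omega^\perp)+\tr\omega-d\Gamma(\omega)
\]
counts the particles outside and the holes inside the Fermi sea. We allow all normalized initial data $\psi_{N,0}=\psi_N$ with
\begin{align}\label{eq:ass-psi}
\one(\cN\leq\nu_N)\,\psi_N=\psi_N\qquad\text{for some }\nu_N=o(N).
\end{align}
Every ground state of the trapped ideal gas satisfies \eqref{eq:ass-psi}, with $\nu_N\leq CN\hbar$. We speak of \emph{closed shells} if $\nu_N=0$, that is, if $N=\tr\omega$ and $\psi_N$ is the Slater determinant of $\omega$.

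As $N\to\infty$, the one-particle density of $\psi_{N,t}$ is described by Hartree--Fock theory \cite{EESY,BPS} and by its classical limit \cite{NS,Sp}, the Vlasov equation
\begin{align}\label{eq:Vlasov}
\partial_tf_t=\{h_{f_t},f_t\},\qquad h_f=\tfrac12p^2+V+v*\rho_f,\qquad f_0=(2\pi)^{-d}\,\one(\htr\leq\mu).
\end{align}
Here $\rho_f=\int f\,dp$ and $\{a,b\}=\nabla_xa\cdot\nabla_pb-\nabla_pa\cdot\nabla_xb$.

\subsection{Main results}
Let $O=\Op(a)$, where $a:\bR^{2d}\to\bR$ has a bounded holomorphic extension to a tube $\{z\in\bC^{2d}:|\mathrm{Im}\,z|<r\}$. We write $O^{(j)}$ for $O$ acting on the $j$-th particle and set
\[
O_{N,t}=\frac1N\sum_{j=1}^NO^{(j)}-\int af_t .
\]
The outcome of a measurement of $O_{N,t}$ at time $t$ is distributed according to the spectral measure $\bP_{\psi_{N,t}}$ of this operator in the state $\psi_{N,t}$. We want to know how unlikely an outcome of order one is.

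For bosons this question has been studied in detail. After the central limit theorem of \cite{BKS}, an upper bound at speed $N$ was proved in \cite{KRS}. Rademacher and Seiringer \cite{RS} extended it to Coulomb interactions and added a lower bound; see also \cite{R,NR,GRD}. Their bounds match to quadratic order in the deviation. They leave open whether a rate function exists, and whether it differs from the quasi-free prediction at higher order. Here we answer both questions for fermions, where the Pauli principle raises the speed from $N$ to $N/\hbar=N^{1+1/d}$.

We first describe the limiting object. The Hamiltonian flow $\varphi_\theta$ of $\htr$ is $2\pi$-periodic. Every distribution $g$ on phase space therefore has the \emph{modes}
\[
g^{[m]}=\frac1{2\pi}\int_0^{2\pi}e^{-im\theta}\,g\circ\varphi_\theta\,d\theta,\qquad m\in\bZ .
\]
Fix $t\geq0$. We look for two complex solutions $f^\pm_s$ of the Vlasov equation on $[0,t]$, coupled by a jump condition at time $t$ and a Riemann--Hilbert condition at time $0$:
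\begin{subequations}\label{eq:RH}
\begin{align}
&\partial_sf^\pm_s=\{h_{f^\pm_s},f^\pm_s\},\label{eq:RH1}\\
&f^-_t=e^{i\lambda\{a,\,\cdot\,\}}f^+_t,\label{eq:RH2}\\
&(f_0^+-f_0)^{[m]}=0\ \text{ for }m\geq0,\qquad (f_0^--f_0)^{[m]}=0\ \text{ for }m\leq0 .\label{eq:RH3}
\end{align}
\end{subequations}
By a solution we mean a pair of formal series $f_s^\pm=f_s+\sum_{n\geq1}\lambda^nf_s^{\pm,n}$. Each coefficient is required to be a distribution which is weakly continuous in $s$ and supported in a compact set independent of $s$. We shall show that there is exactly one solution and that
\begin{align}\label{eq:Lambda}
\Lambda_t(\lambda)=\sum_{n\geq1}\frac{\lambda^{n+1}}{n+1}\int a\,f_t^{+,n}
\end{align}
converges near $\lambda=0$. To express its leading term, let $a_{s;t}$ solve
\begin{align}\label{eq:dual}
\partial_sa_{s;t}=\{h_{f_s},a_{s;t}\}+v*\rho_{\{a_{s;t},f_s\}},\qquad a_{t;t}=a,
\end{align}
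and define the Fermi surface integral
\begin{align}\label{eq:sigma}
\sigma_t^2=(2\pi)^{-d}\sum_{m\geq1}m\int\big|a_{0;t}^{[m]}\big|^2\,\delta(\htr-\mu)\,dx\,dp .
\end{align}

\begin{theorem}\label{thm:LDP}
Let $v$, $V$, $\psi_N$ and $a$ be as above. Let $t\geq0$ and assume that the distribution $\{a,f_t\}$ is not zero. Then $\Lambda_t''(0)=\sigma_t^2>0$. Thus, for small fixed $\lambda_1>0$, the Legendre transform
\[
\Lambda_t^*(y)=\sup_{|\lambda|\leq\lambda_1}\big[\lambda y-\Lambda_t(\lambda)\big]=\frac{y^2}{2\sigma_t^2}+O(y^3)
\]
is analytic near $y=0$. Moreover:
\begin{itemize}
\item[\rm(i)] There is $y_0>0$ such that for all $0<y<y_0$
\begin{align}\label{eq:LDP}
\lim_{N\to\infty}N^{-1-1/d}\log\bP_{\psi_{N,t}}\big[\pm O_{N,t}>y\big]=-\Lambda_t^*(\pm y).
\end{align}
\item[\rm(ii)] For closed shells, $N^{1+1/d}\Var O_{N,t}\to\sigma_t^2$, and for large $N$
\[
\sup_{y\in\bR}\bigg|\,\bP_{\psi_{N,t}}\bigg[\frac{O_{N,t}-\bE\,O_{N,t}}{\sqrt{\Var O_{N,t}}}\leq y\bigg]-\int_{-\infty}^y\frac{e^{-u^2/2}}{\sqrt{2\pi}}\,du\,\bigg|\leq CN^{-(1+1/d)/2}.
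\]
\end{itemize}
\end{theorem}

In three dimensions the speed is $N^{4/3}$, and the rate in (ii) is $N^{-2/3}$. The hypothesis $\{a,f_t\}\neq0$ holds at all times if $a$ is a non-constant function of $x$ alone. Indeed, testing $\{a,f_t\}$ against $p\cdot\nabla a$ gives $-\int|\nabla a|^2f_t$, which is non-zero by analyticity. The same is true for functions of $p$.

The quadratic term of $\Lambda^*_t$ involves only the linearized dynamics, as the random phase approximation predicts. The full rate function is in general not quadratic, as we check at the end of Section~\ref{sec:LDP}.

Theorem~\ref{thm:LDP} is derived in Section~\ref{sec:LDP} from the next result, which concerns
\[
\Lambda_{N,t}(\lambda)=\frac\hbar N\log\bE_{\psi_{N,t}}\,e^{\lambda NO_{N,t}/\hbar}
\]
and is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
Let $v$, $V$, $\psi_N$ and $a$ be as above, and let $t\geq0$. Then \eqref{eq:RH} has a unique solution. There is $\lambda_0>0$ such that \eqref{eq:Lambda} converges for $|\lambda|<\lambda_0$ and the following holds.
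\begin{itemize}
\item[\rm(i')] $\Lambda_{N,t}(\lambda)\to\Lambda_t(\lambda)$ for all $\lambda\in(-\lambda_0,\lambda_0)$.
\item[\rm(ii')] For closed shells, $\bE_{\psi_{N,t}}e^{\lambda NO_{N,t}/\hbar}$ has no zeros in the complex disc $|\lambda|<\lambda_0$. On this disc $\Lambda_{N,t}$ is bounded uniformly in $N$ and converges uniformly to $\Lambda_t$. In particular, for $n\geq2$ the $n$-th cumulant $c_{N,n}$ of $\sum_jO^{(j)}$ satisfies
\begin{align}\label{eq:cumulants}
|c_{N,n}|\leq C^nn!\,N\hbar^{n-1},\qquad \lim_{N\to\infty}\frac{c_{N,n}}{N\hbar^{n-1}}=\Lambda_t^{(n)}(0).
\end{align}
\end{itemize}
\end{theorem}

The closest earlier results on fermions that we know are the following. At $t=0$, for closed shells in an isotropic trap, the positions form a multivariate orthogonal polynomial ensemble. Berman \cite{Be} proved a full large deviation principle at speed $N^{1+1/d}$ for such ensembles, extending the case $d=1$ of \cite{BG}. For free fermions in general traps, Deleporte and Lambert \cite{DL} proved a central limit theorem, Gaussian bounds for deviations $y\lesssim\hbar$, and bounds $e^{-cN}$ for deviations of order one. These works use the determinantal structure, which the interaction destroys. For the interacting dynamics, a norm approximation by bosonization near the stationary Fermi ball on the torus was obtained in \cite{BNPSS}. It does not resolve exponentially small probabilities.

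Several ideas in the proof have earlier sources. Mean-field equations with mixed boundary conditions were proposed for generating functions by Balian and V\'en\'eroni \cite{BV}, and \eqref{eq:RH} is a classical system of this kind. Controlling the fluctuations by an exponential weight with a time-dependent rate goes back to \cite{KRS,RS}. Our weight is an excitation energy rather than a number of excitations, in the spirit of \cite{HPR}. The main new ingredient is a triangular factorization of operators of size $e^{C/\hbar}$ with estimates uniform in $\hbar$ (Lemma~\ref{lem:fact}). As formal series, such factorizations are familiar from dispersionless integrable hierarchies \cite{TT}.

Our results are local: $y_0$ and $\lambda_0$ depend on $t$, the potentials and the observable. The proof uses both the periodicity of $\varphi_\theta$ and the analyticity of the potentials. It therefore does not cover general initial traps or, unlike \cite{RS}, the Coulomb interaction.

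\section{Proof of Theorem \ref{thm:LDP}}\label{sec:LDP}

We begin with two remarks on the linearized Vlasov equation
\begin{align}\label{eq:lin}
\partial_sg_s=\{h_{f_s},g_s\}+\{v*\rho_{g_s},f_s\}.
\end{align}
The last term in \eqref{eq:dual} equals $-\int\nabla v(x-x')\cdot\nabla_pa_{s;t}(x',p')f_s(x',p')\,dx'dp'$. It is smooth in $x$, and each of its derivatives is bounded by the $C^1$ norm of $a_{s;t}$ on the support of $f_s$. Integrating along characteristics and iterating, we can thus solve \eqref{eq:dual} in both time directions, for any smooth datum at any time.

First, integration by parts shows that $\int b_sg_s$ is constant if $b_s$ is such a solution and $g_s$ is a compactly supported distributional solution of \eqref{eq:lin}. Hence $g_s$ vanishes for all $s$ if it vanishes for one $s$. Second, the Jacobi identity shows that $\{a_{s;t},f_s\}$ solves \eqref{eq:lin}.

\begin{proof}[Proof of Theorem \ref{thm:LDP}]
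\textbf{The variance.} The coefficients $f_s^{\pm,1}$ solve \eqref{eq:lin}, and $f_t^{-,1}-f_t^{+,1}=i\{a,f_t\}$. By the two remarks,
\[
f_0^{-,1}-f_0^{+,1}=i\{a_{0;t},f_0\}=(2\pi)^{-d}\,\delta(\htr-\mu)\sum_{m}m\,a_{0;t}^{[m]} .
\]
Condition \eqref{eq:RH3} separates the two terms on the left:
\begin{align}\label{eq:first}
f_0^{\pm,1}=(2\pi)^{-d}\,\delta(\htr-\mu)\sum_{m\geq1}m\,a_{0;t}^{[\mp m]} .
\end{align}
Since $a_{0;t}$ is real, we obtain $\Lambda_t''(0)=\int af_t^{+,1}=\int a_{0;t}f_0^{+,1}=\sigma_t^2$. If $\sigma_t=0$, then $\{a_{s;t},f_s\}$ vanishes at $s=0$ and hence at $s=t$, contrary to our assumption.

\textbf{Proof of (i).} Choose $\lambda_1<\lambda_0$ with $\Lambda_t''>0$ on $[-\lambda_1,\lambda_1]$, and let $y_0=\min_\pm|\Lambda_t'(\pm\lambda_1)|$. Both tails are treated in the same way, so we consider the upper one. For $\lambda>0$,
\[
\bP_{\psi_{N,t}}[O_{N,t}>y]\leq e^{-N(\lambda y-\Lambda_{N,t}(\lambda))/\hbar}.
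\]
Choosing $\lambda$ with $\Lambda_t'(\lambda)=y$ and using (i') gives the upper bound in \eqref{eq:LDP}.

For the lower bound, let $0<\eps<y_0-y$ and choose $\lambda$ with $\Lambda_t'(\lambda)=y+\eps$. Let $\widetilde\bP$ have the density $e^{N(\lambda O_{N,t}-\Lambda_{N,t}(\lambda))/\hbar}$ with respect to $\bP_{\psi_{N,t}}$. Markov's inequality and (i') give, for small $\eta>0$,
\[
\limsup_{N\to\infty}\frac\hbar N\log\widetilde\bP\big[\pm(O_{N,t}-y-\eps)\geq\eps\big]\leq\Lambda_t(\lambda\pm\eta)-\Lambda_t(\lambda)\mp\eta\Lambda_t'(\lambda)-\eta\eps<0 .
\]
Thus $\widetilde\bP[y<O_{N,t}<y+2\eps]\to1$, and
\[
\liminf_{N\to\infty}\frac\hbar N\log\bP_{\psi_{N,t}}[O_{N,t}>y]\geq-\lambda(y+2\eps)+\Lambda_t(\lambda)=-\Lambda_t^*(y+\eps)-\lambda\eps .
\]
Now let $\eps\to0$.

\textbf{Proof of (ii).} The limit of the variance is the case $n=2$ of \eqref{eq:cumulants}. By (ii'), the characteristic function of the standardized variable equals $\exp(-u^2/2+O(|u|^3\sqrt{\hbar/N}))$ for $|u|\leq c\sqrt{N/\hbar}$. For small $c$ it therefore differs from $e^{-u^2/2}$ by at most $C\sqrt{\hbar/N}\,|u|^3e^{-u^2/4}$ in this range. Esseen's smoothing inequality \cite[Section XVI.3]{F} gives the claim.
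\end{proof}

We now compute the cubic term at $t=0$. By \eqref{eq:RH2}, $f_0^{-,2}-f_0^{+,2}=\frac i2\{a,f_0^{+,1}+f_0^{-,1}\}$. Testing against $a^>=\sum_{m\geq1}a^{[m]}$ and using \eqref{eq:RH3} and \eqref{eq:first}, we find
\[
\Lambda_0'''(0)=(2\pi)^{-d}\int i\{a,a^>\}\sum_m|m|\,a^{[m]}\;\delta(\htr-\mu)\,dx\,dp .
\]
For $\Omega_1=1$ and $a=x_1^2$, the right side equals $(2\pi)^{-d}\int\frac14(x_1^2+p_1^2)^2\,\delta(\htr-\mu)>0$. By continuity it remains positive for the admissible symbol $a=(1-e^{-\eps x_1^2})/\eps$ with small $\eps$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

We fix $t$ and put $T=2t+1$. Constants may depend on $t$, the potentials, the trap and $a$, but never on $N$. The letter $\ell$ denotes an integer depending only on $d$, which may increase from line to line.

\subsection{Properties of analytic operators}\label{sec:analytic}

On phase space we use the canonical coordinates $z=(\Omega_j^{1/2}x_j,\Omega_j^{-1/2}p_j)_{j\leq d}$, in which $\varphi_\theta$ is orthogonal. For a bounded operator $B=\Op(b)$ and $\xi\in\bR^{2d}$, let $B(\xi)=\Op(b(\cdot+\xi))$. This is the conjugate of $B$ by a unitary Weyl operator. We write $\partial^\alpha B$ for the derivatives of $B(\xi)$ at $\xi=0$.

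Let $\cA_r$ be the set of $B$ for which $B(\xi)$ extends to a bounded holomorphic function on $|\mathrm{Im}\,\xi|<r$, with the norm
\[
\|B\|_r=\sup_{|\mathrm{Im}\,\xi|<r}\|B(\xi)\| .
\]
This is a Banach algebra, and Cauchy's estimate gives $\|\partial^\alpha B\|_{r-\delta}\leq\alpha!\,(C/\delta)^{|\alpha|}\|B\|_r$. Multiplication by $e^{ik\cdot x}$, denoted by $e_k$, satisfies $\|e_k\|_r\leq e^{r|k|}$. Since $e^{i\theta\sn}Be^{-i\theta\sn}=\Op(b\circ\varphi_\theta)$, the operator $B^{[m]}=\Op(b^{[m]})$ is the part of $B$ that raises $\sn$ by $m$, and $\|B^{[m]}\|_r\leq\|B\|_r$.

We use the following standard facts, valid uniformly for $\hbar\leq1$ \cite[Theorems 4.18, 4.23 and Section 8.1]{Z}. They are the theorems of Calder\'on--Vaillancourt and Beals,
\begin{align}\label{eq:CV}
\|B\|\leq C\|b\|_{C^\ell},\qquad \|b\|_\infty\leq C\sum_{|\alpha|\leq\ell}\|\partial^\alpha B\|,
\end{align}
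and the commutator expansion
\begin{align}\label{eq:Moyal}
\big\|\partial^\alpha\big(\hbar^{-1}[\Op(b),\Op(b')]-i\Op(\{b,b'\})\big)\big\|\leq C_\alpha\hbar\,\|b\|_{C^{\ell+|\alpha|}}\|b'\|_{C^{\ell+|\alpha|}} .
\end{align}
In particular $\|O\|_r\leq C$ for small $r$.

Let $\omega_s=U_s\omega U_s^*$ be the Hartree evolution of $\omega$, defined by $U_0=1$ and
\begin{align}\label{eq:Hartree}
i\hbar\partial_sU_s=\Big(-\frac{\hbar^2}2\Delta+V+\Phi_s\Big)U_s,\qquad \Phi_s=\frac1N\int\hat v(dk)\,\tr(\omega_se_{-k})\,e_k .
\end{align}
Since the interaction is bounded, a contraction argument gives a unique global solution. It satisfies $|\tr\omega_se_k|\leq N$. We first show that this evolution preserves analyticity on all of $[0,t]$.

\begin{lemma}\label{lem:real}
For every $r>0$ there are $r',C>0$ such that for all $s\in[0,t]$
\[
\|U_s^*BU_s\|_{r'}+\|U_sBU_s^*\|_{r'}\leq C\|B\|_r .
\]
\end{lemma}

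\begin{proof}
The evolution generated by $-\hbar^2\Delta/2+V_0$ acts on symbols by a linear change of variables, so the claim holds for it. In the corresponding interaction picture it remains to consider $i\hbar\partial_sB_s=[W_s,B_s]$, with $B_{s_0}=B$ for some $s_0\in[0,t]$. Here $W_s=\int\Op(e^{ik\cdot x_s})\,(\hat V_1+\hat\Phi_s)(dk)$, and $x_s$ is linear in $z$. For fixed $\hbar$, the Dyson series shows that all $\partial^\alpha B_s$ exist.

Conjugation by $\Op(e^{ik\cdot x_s})$ is a translation of length at most $C\hbar|k|$. Hence \eqref{eq:ass-v} gives
\[
\hbar^{-1}\|[\partial^\beta W_s,A]\|\leq C^jj!\max_{|\alpha|=1}\|\partial^\alpha A\|\qquad\text{for }|\beta|=j\geq1 .
\]
Put $y_n=\max_{|\alpha|=n}\|\partial^\alpha B_s\|/n!$ and apply Leibniz' rule to the equation. The term $[W_s,\partial^\alpha B_s]$ generates an isometry, because $W_s$ is self-adjoint. Thus $y_0$ is constant and, for almost all $s$,
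\[
|\dot y_n|\leq\sum_{j=1}^nC^j(n-j+1)\,y_{n-j+1}.
\]
Let $\varrho=\varrho_0e^{-2C|s-s_0|}$ with $C\varrho_0\leq\frac12$. Since $\sum_{j\geq1}(C\varrho)^j\leq2C\varrho$, every partial sum of $\sum_ny_n\varrho^n$ is non-increasing in $|s-s_0|$. At $s=s_0$ the series is at most $2\|B\|_r$ if $\varrho_0$ is small. Summing the Taylor series of $B_s(\xi)$ proves the lemma.
\end{proof}

Next we allow small generators that are not self-adjoint. A \emph{path} in $\cA_r$ is a piecewise strongly continuous family $B=(B_\tau)_{0\leq\tau\leq T}$ with $\|B\|_r=\sup_\tau\|B_\tau\|_r<\infty$. Integrals of operators are taken in the strong sense. The propagator $G_\tau=G_\tau[B]$ is defined by
\[
\hbar\,\partial_\tau G_\tau=B_\tau G_\tau,\qquad G_0=1 .
\]
Its norm can be as large as $e^{T\|B\|_r/\hbar}$, but conjugation by it is bounded uniformly in $\hbar$.

\begin{lemma}\label{lem:complex}
There is $C$ such that, if $0<\delta<r\leq1$ and $C\delta^{-\ell}\|B\|_r\leq1$, then for all $\tau$
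\[
\|G_\tau^{\pm1}AG_\tau^{\mp1}-A\|_{r-\delta}\leq C\delta^{-\ell}\|B\|_r\|A\|_r .
\]
\end{lemma}

\begin{proof}
By the Dyson expansion it suffices to show, for $n\geq1$, that
\begin{align}\label{eq:nested}
\hbar^{-n}\big\|[B_1,[\dots[B_n,A]\dots]]\big\|_{r-\delta}\leq n!\,(C\delta^{-\ell})^n\,\|A\|_r\prod_{j=1}^n\|B_j\|_r .
\end{align}
We use a weighted version of the symbol norm of \cite{Sj}. Fix $\vartheta\in C_c^\infty(\bR^{2d})$ with $\sum_{k\in\bZ^{2d}}\vartheta(\cdot-k)=1$. With $D=-i\nabla_z$, put
\[
b_k=\vartheta(D-k)b,\qquad [b]_r=\sum_ke^{r|k|}\|b_k\|_\infty .
\]
We have $b(\cdot+iy)=e^{-y\cdot D}b$. For $|y|\leq1$, the multipliers $e^{\pm y\cdot(D-k)}$, cut off smoothly near $k$, have kernels bounded in $L^1$. Therefore
\[
\|b_k\|_\infty\leq Ce^{y\cdot k}\|b(\cdot+iy)\|_\infty,\qquad \|b_k(\cdot+iy)\|_\infty\leq Ce^{-y\cdot k}\|b_k\|_\infty .
\]
In the first bound we take $y$ antiparallel to $k$. Together with \eqref{eq:CV} and Cauchy's estimate, this gives
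\begin{align}\label{eq:equiv}
[b]_{r-\delta}\leq C\delta^{-\ell}\|\Op(b)\|_r,\qquad \|\Op(b)\|_{r-\delta}\leq C\delta^{-\ell}[b]_r .
\end{align}

Let $c(b,b')$ be the symbol of $\hbar^{-1}[\Op(b),\Op(b')]$. Up to a constant factor, it is obtained from $b$ and $b'$ by the bilinear Fourier multiplier
\[
\varpi(\xi,\xi')\int_{-1/2}^{1/2}e^{i\hbar u\varpi(\xi,\xi')}\,du,
\]
where $\varpi$ is the symplectic form. Near $(\xi,\xi')=(k,k')$, write the phase as $\hbar u\varpi(\xi-k,\xi'-k')$ plus an affine function. The affine part only translates the kernel and multiplies it by a phase. After a smooth cutoff near $(k,k')$, the kernel thus has $L^1$ norm at most $C(1+|k|)(1+|k'|)$, and
\[
\|c(b_k,b'_{k'})\|_\infty\leq C(1+|k|)(1+|k'|)\,\|b_k\|_\infty\|b'_{k'}\|_\infty .
\]
The spectrum of $c(b_k,b'_{k'})$ lies within a bounded distance of $k+k'$. Summing over $k,k'$ gives
\[
[c(b,b')]_{\varrho}\leq\frac{C}{\delta_1\delta_2}\,[b]_{\varrho+\delta_1}[b']_{\varrho+\delta_2}\qquad(0<\varrho,\delta_1,\delta_2\leq1).
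\]
We apply this $n$ times with $\delta_1=\delta/4$ and $\delta_2=\delta/(4n)$, lowering the radius from $r-\delta/2$ to $r-3\delta/4$. The resulting factor is $(Cn/\delta^2)^n$. Now \eqref{eq:nested} follows from \eqref{eq:equiv} and $n^n\leq e^nn!$.
\end{proof}

We next separate from $B$ the part that moves particles out of the Fermi sea. The natural choice $\sum_{m\geq1}B^{[m]}$ is hard to control in $\cA_r$, because $\varphi_\theta$ has unbounded velocity at infinity. We damp each mode at infinity by an analytic factor that equals one on all transitions across the Fermi level. Put
\[
q=\sn/M,\qquad Q=(q+9)^{-1}.
\]

\begin{lemma}\label{lem:split}
There are $r_0\in(0,1]$, $C>0$ and a linear map $\Pi$ with the following properties. We have $\|Q\|_{r_0}\leq C$. If $0<\delta<r\leq r_0$ and $B\in\cA_r$, then $\Pi B$ has only modes $m\geq1$, and
\[
\omega^\perp(B-\Pi B)\,\omega=0,\qquad \|\Pi B\|_{r-\delta}\leq C\delta^{-4}\|B\|_r .
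\]
\end{lemma}

\begin{proof}
Let $\Sigma=\{y\in\bC:|\arg(y+1)|\leq\frac14\}$, and let $y\in\partial\Sigma\cup\{-9\}$. The operator $q(\xi)-q$ is affine in $\Op(z)$, with coefficients $O(|\xi|)$ for $|\xi|\leq1$. Hence $\|(q(\xi)-q)(q-y)^{-1}\|\leq C|\xi|$. If $Z$ is a product of at most two components of $\Op(z)$, then $\|ZQ\|\leq C$. The Neumann series therefore gives, for small $r_0$,
\begin{align}\label{eq:resolvent}
\|(q-y)^{-1}\|_{r_0}\leq\frac C{1+|y|},\qquad \|ZQ\|_{r_0}\leq C .
\end{align}

Define $\eta(y)=1-100(y+9)^{-2}$, so that $\eta(1)=0$. On $\Sigma$ we have $\mathrm{Re}\,(y+9)^2\geq64\cos\frac12>50$, which implies $|\eta|\leq1$. For $m\geq1$ let
\[
\chi_m(y)=1-\prod_{j=1}^m\eta(y+j/M).
\]
Then $\chi_m(n/M)=1$ for all integers $n$ with $n<M\leq n+m$. On $\Sigma$,
\[
|\chi_m(y)|\leq\min\big\{2,\,100\,m\,|y+9|^{-2}\big\}\leq Cm^{3/4}|y+9|^{-3/2}.
\]
Cauchy's formula along $\partial\Sigma$ and \eqref{eq:resolvent} give $\|(q+9)\chi_m(q)\|_{r_0}\leq Cm^{3/4}$.

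The operator $\hbar\sn$ is quadratic in $\Op(z)$, and each $\hbar^{-1}[\Op(z_j),B]$ is $\pm i$ times a first derivative of $B$. Thus $[\sn,[\sn,B]]$ is a linear combination, with bounded coefficients, of terms $(\partial^\alpha B)Z$ with $|\alpha|\leq4$ and $Z$ as above. By \eqref{eq:resolvent},
\[
m^2\|B^{[m]}Q\|_{r-\delta}=\big\|\big([\sn,[\sn,B]]\,Q\big)^{[m]}\big\|_{r-\delta}\leq C\delta^{-4}\|B\|_r .
\]
Since $\sum_mm^{-5/4}<\infty$, the map $\Pi B=\sum_{m\geq1}B^{[m]}\chi_m(q)$ has the required properties.
\end{proof}

The next lemma is the nonlinear version of this splitting.

\begin{lemma}\label{lem:fact}
For $0<r\leq r_0$ there are $\eps,C>0$ such that every path with $\|B\|_r<\eps$ admits a factorization
\[
G_T[B]=LR
\]
into invertible operators that depend holomorphically on $B$. Both $L^*$ and $R$ leave $\Ran\omega$ invariant, and $\det(L^*|_{\Ran\omega})=1$. Moreover,
\begin{align}\label{eq:fact}
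\|L^{\pm1}\|,\ \|R^{\pm1}\|\leq e^{C/\hbar},\qquad \|RAR^{-1}-A\|_{r/2}\leq C\|B\|_r\|A\|_r .
\end{align}
\end{lemma}

\begin{proof}
We use Newton's iteration. Put $B^-=B-\Pi B$, $L_\tau=G_\tau[\Pi B]$ and $R_\tau=G_\tau[B^-]$. Differentiating in $\tau$ shows that $L_\tau^{-1}G_\tau R_\tau^{-1}=G_\tau[B']$ with
\[
B'_\tau=L_\tau^{-1}\big(B^-_\tau-G_\tau R_\tau^{-1}B^-_\tau R_\tau G_\tau^{-1}\big)L_\tau .
\]
If $\delta^{-\ell-4}\|B\|_r$ is small, Lemma~\ref{lem:split} and three applications of Lemma~\ref{lem:complex} give
\begin{align}\label{eq:Newton}
\|B'\|_{r-4\delta}\leq C\delta^{-\ell-8}\|B\|_r^2 .
\end{align}
Starting from $B^{(0)}=B$, we iterate this step with $\delta_j=2^{-j}r/16$. The total loss of radius is $r/2$. The norms $\eps_j$ of the paths $B^{(j)}$, taken at the current radius, satisfy $\eps_{j+1}\leq C2^{(\ell+8)j}\eps_j^2$. For small $\eps$, induction gives $\eps_j\leq2^{-(\ell+9)j}\eps_0$. So the smallness condition holds at every step, and $\sum_j\delta_j^{-\ell-4}\eps_j\leq C\|B\|_r$.

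After $j+1$ steps we have
\[
G_T[B]=L_T^{(0)}\cdots L_T^{(j)}\;G_T[B^{(j+1)}]\;R_T^{(j)}\cdots R_T^{(0)} .
\]
For fixed $\hbar$, the middle factor tends to $1$. The outer products and their inverses converge in norm, uniformly in $B$. This defines $L$ and $R$, holomorphically in $B$, and gives the first bound in \eqref{eq:fact}. The second bound follows by applying Lemma~\ref{lem:complex} to $R_T^{(0)},R_T^{(1)},\dots$ in turn.

By Lemma~\ref{lem:split}, every $R_T^{(j)}$ leaves $\Ran\omega$ invariant. Also $L^*-1$ strictly lowers $\sn$, so it restricts to a nilpotent map on $\Ran\omega$.
\end{proof}

\subsection{Fluctuations around the Fermi sea}

On $L^2_{\rm a}(\bR^{dN})$ we write $\Gamma(G)=G^{\otimes N}$ and
\[
X(B)=d\Gamma(B)-\tr\omega B .
\]
Since $\cN\leq2N$, a weight $e^{\kappa\cN}$ with fixed $\kappa$ cannot detect the speed $N/\hbar$. We use a truncated excitation energy instead,
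\[
\cW=X(w),\qquad w=\big(\sn-M+\tfrac12\big)Q=M-\big(10M-\tfrac12\big)Q .
\]
On the eigenspace $\sn=n$ we have $w\leq-(M-n)/20$ if $n<M$, and $w\geq1/20$ if $n\geq M$. Also $\|w\|\leq M$. On a Slater determinant of eigenvectors of $\sn$, the operator $\cW$ equals the sum of $|w|$ over all holes and all particles outside the Fermi sea. Hence
\begin{align}\label{eq:NW}
\cN/20\leq\cW\leq M\cN .
\end{align}
By Lemma~\ref{lem:split}, $\|\hbar w\|_{r_0}\leq C$. We may therefore apply Lemma~\ref{lem:complex} to the constant path $\kappa\hbar w$. For $0<r\leq r_0$ this gives $\kappa_*,C>0$ with
\begin{align}\label{eq:weight}
\|e^{\kappa w}Be^{-\kappa w}-B\|_{r/2}\leq C|\kappa|\,\|B\|_r\qquad\text{for }|\kappa|\leq\kappa_* .
\end{align}

\begin{lemma}\label{lem:X}
For $0<r\leq r_0$ there is $C$ such that for all $B\in\cA_r$ and $\Psi\in L^2_{\rm a}(\bR^{dN})$
\begin{align}
\|\omega^\perp B\omega\|_{\rm HS}+\|\omega B\omega^\perp\|_{\rm HS}&\leq C\sqrt{N\hbar}\,\|B\|_r,\label{eq:HS}\\
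\|X(B)\Psi\|&\leq C\sqrt{N\hbar}\,\|B\|_r\,\|(\cW+1)^{1/2}\Psi\| .\label{eq:X}
\end{align}
\end{lemma}

\begin{proof}
Each eigenvalue $n\leq M$ of $\sn$ has multiplicity at most $m_*=(M+1)^{d-1}\leq CN\hbar$. Hence $\|e^{\kappa_*w}\omega\|_{\rm HS}^2\leq CN\hbar$. Now \eqref{eq:HS} follows from \eqref{eq:weight} and
\[
\omega^\perp B\omega=(\omega^\perp e^{-\kappa_*w})\,(e^{\kappa_*w}Be^{-\kappa_*w})\,(e^{\kappa_*w}\omega),
\]
applied to $B$ and to $B^*$.

After the particle-hole transformation, the diagonal blocks of $B$ contribute to $X(B)$ the second quantization of an operator of norm at most $\|B\|$. The off-diagonal blocks create or annihilate one pair. The standard bounds for such operators \cite[Lemma 3.1]{BPS} give
\[
\|X(B)\Psi\|\leq\|B\|\,\|\cN\Psi\|+2\big(\|\omega^\perp B\omega\|_{\rm HS}+\|\omega B\omega^\perp\|_{\rm HS}\big)\|(\cN+1)^{1/2}\Psi\| .
\]
In view of \eqref{eq:NW} and \eqref{eq:HS}, it remains to show that $\cN^2\leq Cm_*\cW$.

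Consider a Slater determinant of eigenvectors of $\sn$ with $l$ holes. Since $N-\tr\omega\leq m_*$, it has $\cN\leq2l+m_*$. If $l\leq m_*$, the claim follows from \eqref{eq:NW}. Otherwise we use the Pauli principle: the $j$-th highest hole has $M-n\geq j/m_*$, so that $\cW\geq l^2/(40m_*)\geq\cN^2/(360m_*)$.
\end{proof}

We now factor out the Hartree dynamics. Put $A=U_t^*OU_t$ and $E_{k,s}=U_s^*e_kU_s$. By Lemma~\ref{lem:real} we can fix $r\leq r_0$ such that
\begin{align}\label{eq:AE}
\|A\|_r\leq C,\qquad \|E_{k,s}\|_r\leq Ce^{r_*|k|}\qquad(0\leq s\leq t).
\end{align}
Up to a constant, the interaction in $H_N$ equals $(2N)^{-1}\int\hat v(dk)\,d\Gamma(e_k)\,d\Gamma(e_{-k})$. So, up to a phase, $\Gamma(U_s)^*\psi_{N,s}$ evolves with the bounded self-adjoint generator
\[
\cL_s=\frac1{2N}\int\hat v(dk)\,X(E_{k,s})X(E_{-k,s}).
\]
The generating function consists of a forward evolution, the exponential of the observable, and a backward evolution. We parametrize the three pieces by $\tau\in[0,T]$. Let $s(\tau)=\min\{\tau,t,T-\tau\}$, with derivative $\dot s\in\{1,0,-1\}$, and let $J=(t,t+1)$. We abbreviate $E_k=E_{k,s(\tau)}$. Then, for $\lambda\in\bC$,
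\begin{align}\label{eq:Z}
Z_N(\lambda):=\big\langle\psi_{N,t},e^{\lambda d\Gamma(O)/\hbar}\psi_{N,t}\big\rangle=\langle\psi_N,\Psi_T\rangle,
\end{align}
where $\Psi_0=\psi_N$ and
\begin{align}\label{eq:Psi}
\hbar\,\partial_\tau\Psi_\tau=\big(\lambda\one_J(\tau)\,d\Gamma(A)-i\dot s\,\cL_{s(\tau)}\big)\Psi_\tau .
\end{align}

\subsection{Proof of Theorem \ref{thm:main}}

There are three steps. We construct a complex mean field for \eqref{eq:Psi}, show that it accounts for the exponential size of $Z_N$, and take its classical limit.

For the first step, consider the Banach space of continuous functions $u_\tau(k)$ on $([0,T]\setminus J)\times\bR^d$ with finite norm $\|u\|=\sup_\tau|u_\tau|$, where $|u_\tau|=\sup_ke^{-r_*|k|}|u_\tau(k)|$. Given $\lambda$ and $u$, define the path
\begin{align}\label{eq:B}
B_\tau=\lambda\one_J(\tau)A-i\dot s\int\hat v(dk)\,u_\tau(-k)\,E_k .
\end{align}
By \eqref{eq:ass-v} and \eqref{eq:AE}, $\|B\|_r\leq C(|\lambda|+\|u\|)$. If this is small, Lemma~\ref{lem:fact} at radius $r/2$ gives $G_T[B]=LR$. We set
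\[
F_\tau=G_\tau[B]\,R^{-1},\qquad \gamma_\tau=F_\tau\,\omega F_\tau^{-1}.
\]
Lemmas~\ref{lem:complex} and~\ref{lem:fact} imply, for all $E\in\cA_r$,
\begin{align}\label{eq:frame}
\|F_\tau^{-1}EF_\tau-E\|_{r/4}\leq C(|\lambda|+\|u\|)\,\|E\|_r .
\end{align}
The non-orthogonal projections $\gamma_\tau$ solve $\hbar\partial_\tau\gamma_\tau=[B_\tau,\gamma_\tau]$. Since $F_0=R^{-1}$ and $F_T=L$, the range of $\gamma_0$ is $\Ran\omega$ and the kernel of $\gamma_T$ is $\Ran\omega^\perp$. In other words,
\begin{align}\label{eq:bc}
\gamma_0-\omega=\omega\gamma_0\omega^\perp,\qquad \gamma_T-\omega=\omega^\perp\gamma_T\,\omega .
\end{align}

\begin{lemma}\label{lem:step1}
There is $\lambda_*>0$, independent of $N$, such that for $|\lambda|<\lambda_*$ the equation
\begin{align}\label{eq:fixed}
u_\tau(k)=N^{-1}\tr\big((\gamma_\tau-\omega)E_k\big)
\end{align}
has a solution that is holomorphic in $\lambda$ and satisfies $\|u\|\leq C|\lambda|$.
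\end{lemma}

\begin{proof}
Denote the right side by $\cF(\lambda,u)$. It equals $N^{-1}\tr\omega(F_\tau^{-1}E_kF_\tau-E_k)$. By \eqref{eq:frame}, $\cF$ is holomorphic on a ball whose radius is independent of $N$, and $\|\cF(\lambda,u)\|\leq C(|\lambda|+\|u\|)$ there.

Let $\cK$ be the derivative of $\cF$ with respect to $u$ at the origin. To first order in $B$, we have $\gamma_\tau-\gamma_0=\hbar^{-1}[\int_0^\tau B,\omega]$. Taking $\tau=T$ and using \eqref{eq:bc} determines $\gamma_0$ to first order, and we obtain
\[
(\cK u)_\tau(k)=\frac1{N\hbar}\tr E_k\Big(\Big[\int_0^\tau B,\ \omega\Big]+\omega\Big(\int_0^TB\Big)\omega^\perp\Big),
\]
where $B$ is given by \eqref{eq:B} with $\lambda=0$. For $s\in[0,t]$ put $\tilde u_s=u_s-u_{T-s}$. Then
\[
\int_s^{T-s}B=-i\int_s^tds'\int\hat v(dk)\,\tilde u_{s'}(-k)\,E_{k,s'} .
\]
Only off-diagonal blocks enter the trace, so \eqref{eq:HS} gives
\[
|(\cK u)_s-(\cK u)_{T-s}|\leq C\int_s^t|\tilde u_{s'}|\,ds',\qquad
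|(\cK u)_s|\leq C\int_0^t|\tilde u_{s'}|\,ds'+C\int_0^s|u_{s'}|\,ds' .
\]
Order the unknowns as follows: first $\tilde u_s$, with $s$ decreasing from $t$ to $0$, then $u_s$, with $s$ increasing from $0$ to $t$. In this order $\cK$ is a Volterra operator. Hence $\|\cK^n\|\leq C^{n+1}/n!$ and $\|(1-\cK)^{-1}\|\leq C$, without any smallness of $t$ or $v$.

By Cauchy's estimate, the map $u\mapsto(1-\cK)^{-1}(\cF(\lambda,u)-\cK u)$ has derivative $O(|\lambda|+\|u\|)$. Its value at $u=0$ is $O(|\lambda|)$. For small $\lambda$ it is therefore a contraction on a small fixed ball, and its fixed point has the stated properties.
\end{proof}

From now on $u$ is this solution. We define
\[
S_N(\lambda)=\int_0^\lambda N^{-1}\tr\big(\gamma_t(\lambda')A\big)\,d\lambda' .
\]
By \eqref{eq:frame}, $|S_N'|\leq C$ for $|\lambda|<\lambda_*$. The second step is an upper bound on $Z_N$. Because it holds for complex $\lambda$, it will also yield the lower bound.

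\begin{lemma}\label{lem:step2}
If $\lambda_*$ is small enough, then for all complex $|\lambda|<\lambda_*$
\[
\big|Z_N(\lambda)\,e^{-NS_N(\lambda)/\hbar}\big|\leq e^{C(1+\nu_N/\hbar)} .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:fixed}, the operator $Y_k=X(E_k)-Nu_\tau(k)$ equals $d\Gamma(E_k)-\tr\gamma_\tau E_k$. Hence
\[
\Gamma(F_\tau)^{-1}Y_k\Gamma(F_\tau)=X(F_\tau^{-1}E_kF_\tau).
\]
Since $\hat v$ is even, the generator in \eqref{eq:Psi} can be written as
\[
d\Gamma(B_\tau)+\hbar\,\partial_\tau c_\tau-\frac{i\dot s}{2N}\int\hat v(dk)\,Y_kY_{-k},
\]
where the scalar $c_\tau$ is defined by $c_0=0$ and
\[
\hbar\,\partial_\tau c_\tau=i\dot s\int\hat v(dk)\,u_\tau(-k)\Big(\tr\omega E_k+\frac N2u_\tau(k)\Big).
\]
It follows that $\Psi_\tau=e^{c_\tau}\Gamma(F_\tau)\Xi_\tau$, where $\Xi_0=\Gamma(R)\psi_N$ and
\begin{align}\label{eq:Xi}
\partial_\tau\Xi_\tau=-\frac{i\dot s}{2N\hbar}\int\hat v(dk)\,X(F_\tau^{-1}E_kF_\tau)\,X(F_\tau^{-1}E_{-k}F_\tau)\,\Xi_\tau .
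\end{align}
With \eqref{eq:Z} and $F_T=L$, we arrive at
\begin{align}\label{eq:Z2}
Z_N(\lambda)=e^{c_T}\big\langle\Gamma(L^*)\psi_N,\Xi_T\big\rangle .
\end{align}

We first estimate $\Xi_T$. Let $\widetilde\Xi_\tau=e^{-\kappa_\tau\cW}\Xi_\tau$, with $0\leq\kappa_\tau\leq\kappa_*$ to be chosen. Conjugation by the weight replaces $F_\tau^{-1}E_kF_\tau$ in \eqref{eq:Xi} by
\[
\widetilde E_k=e^{-\kappa_\tau w}F_\tau^{-1}E_kF_\tau e^{\kappa_\tau w}.
\]
By \eqref{eq:weight}, \eqref{eq:AE} and \eqref{eq:frame},
\[
\|\widetilde E_k-E_k\|_{r/8}\leq C(|\lambda|+\kappa_\tau)\,e^{r_*|k|}.
\]
With $E_k$ in place of $\widetilde E_k$, the generator would be $-i\dot s\,\cL_{s(\tau)}/\hbar$, which does not change the norm. To the difference we apply the Cauchy--Schwarz inequality and \eqref{eq:X}. The two factors $\sqrt{N\hbar}$ cancel the prefactor in \eqref{eq:Xi}, and we get
\[
\partial_\tau\|\widetilde\Xi_\tau\|^2\leq-2\dot\kappa_\tau\langle\widetilde\Xi_\tau,\cW\,\widetilde\Xi_\tau\rangle+2C_1(|\lambda|+\kappa_\tau)\langle\widetilde\Xi_\tau,(\cW+1)\widetilde\Xi_\tau\rangle .
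\]
We choose $\kappa_\tau=|\lambda|(e^{C_1\tau}-1)$, which is admissible if $\lambda_*$ is small. The terms containing $\cW$ cancel, and Gronwall's lemma yields $\|e^{-\kappa_T\cW}\Xi_T\|\leq C\|\Xi_0\|$. Thus
\begin{align}\label{eq:Z3}
|Z_N(\lambda)|\leq C\,|e^{c_T}|\;\|e^{\kappa_T\cW}\Gamma(L^*)\psi_N\|\;\|\Gamma(R)\psi_N\| .
\end{align}

Next we bound the two norms. Let $\Delta=\det(R|_{\Ran\omega})\neq0$, and fix an orthonormal basis of $\Ran\omega$. By \eqref{eq:ass-psi}, $\psi_N=\sum_I\Theta_I\wedge\phi_I$, where $I$ runs over at most $(N+1)^{\nu_N}$ sets of holes. Here $\Theta_I$ is the Slater determinant of the basis vectors not in $I$. The vector $\phi_I$ has norm at most one and describes $j_I$ particles in $\Ran\omega^\perp$, with $|I|+j_I\leq\nu_N$.

The singular values of $R|_{\Ran\omega}$ are at least $\|R^{-1}\|^{-1}$, and their product is $|\Delta|$. Hence $\|\Gamma(R)\Theta_I\|\leq|\Delta|\,\|R^{-1}\|^{|I|}$. Also $\|\Gamma(R)\phi_I\|\leq\|R\|^{j_I}$. The vector $\Gamma(R)\Theta_I$ is a multiple of a Slater determinant, and the wedge product with a normalized Slater determinant is a contraction. With \eqref{eq:fact} and $\log(N+1)\leq C/\hbar$, we obtain
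\[
\|\Gamma(R)\psi_N\|\leq|\Delta|\,e^{C\nu_N/\hbar}.
\]
The same argument gives $\|\Gamma(L^*)\psi_N\|\leq e^{C\nu_N/\hbar}$. Since $L^*$ preserves $\Ran\omega$, the operator $\Gamma(L^*)$ preserves the subspace $\cN\leq\nu_N$. On this subspace $\cW\leq C\nu_N/\hbar$ by \eqref{eq:NW}. So \eqref{eq:Z3} becomes
\[
|Z_N(\lambda)|\leq|e^{c_T}\Delta|\,e^{C(1+\nu_N/\hbar)} .
\]

It remains to show that $e^{c_T}\Delta=e^{NS_N/\hbar}$. Both sides equal one at $\lambda=0$. From $\omega L=\omega L\omega$ we get $\Delta=\det(\omega G_T\omega)$ and $\gamma_0=(\omega G_T\omega)^{-1}\omega G_T$, with determinant and inverse taken on $\Ran\omega$. Duhamel's formula then gives
\[
\hbar\,\frac{\partial_\lambda\Delta}{\Delta}=\int_0^T\tr(\gamma_\tau\,\partial_\lambda B_\tau)\,d\tau
=\tr\gamma_tA-i\int_0^Td\tau\,\dot s\int\hat v(dk)\,\partial_\lambda u_\tau(-k)\,\tr\gamma_\tau E_k ,
\]
where we used that $\tr\gamma_\tau A$ is constant on $J$. By \eqref{eq:fixed}, the last term equals $-\hbar\,\partial_\lambda c_T$. Hence the logarithmic derivatives of both sides agree.
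\end{proof}

The third step identifies the limit of $S_N$.

\begin{lemma}\label{lem:step3}
Problem \eqref{eq:RH} has a unique solution, and \eqref{eq:Lambda} converges for $|\lambda|<\lambda_*$. Locally uniformly in this disc,
\[
\lim_{N\to\infty}S_N(\lambda)=\lambda\int af_t+\Lambda_t(\lambda).
\]
\end{lemma}

\begin{proof}
Suppose that two solutions agree below order $n$. The differences $g_s^\pm$ of their $n$-th coefficients solve \eqref{eq:lin}, and $g_t^+=g_t^-$ by \eqref{eq:RH2}. By the first remark in Section~\ref{sec:LDP}, $g_0^+=g_0^-$. By \eqref{eq:RH3}, all modes of this distribution vanish. Hence $g_s^\pm=0$ for all $s$, which proves uniqueness.

For existence, put $\gamma_s^+=U_s\gamma_sU_s^*$ and $\gamma_s^-=U_s\gamma_{T-s}U_s^*$ for $s\in[0,t]$. By \eqref{eq:Hartree}, \eqref{eq:B} and \eqref{eq:fixed},
\begin{align}\label{eq:qRH}
i\hbar\partial_s\gamma_s^\pm=\Big[-\frac{\hbar^2}2\Delta_x+V+\frac1N\int\hat v(dk)\tr(\gamma_s^\pm e_{-k})\,e_k,\ \gamma_s^\pm\Big],\qquad
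\gamma_t^-=e^{\lambda O/\hbar}\gamma_t^+e^{-\lambda O/\hbar}.
\end{align}
For symbols $b$ that are bounded with all derivatives, we expand
\[
N^{-1}\tr\gamma_s^\pm\Op(b)=\sum_{n\geq0}\lambda^nf_{N,s}^{\pm,n}(b).
\]
We claim that there are a closed ball $K\subset\bR^{2d}$ and constants $C_n,\ell_n$ such that
\begin{align}\label{eq:tight}
|f_{N,s}^{\pm,n}(b)|\leq C_n\|b\|_{C^n(K)}+o(1)\,\|b\|_{C^{\ell_n}(\bR^{2d})}
\end{align}
as $N\to\infty$ with $n$ fixed, uniformly in $s$ and $b$.

For $n=0$ we use two standard facts. The first is the local Weyl law \cite[Chapter 9]{DS},
\[
\Big|N^{-1}\tr\omega\Op(b)-\int bf_0\Big|\leq o(1)\|b\|_{C^\ell}.
\]
The second is Egorov's theorem \cite{BR},
\[
\|U_s^*\Op(b)U_s-\Op(b\circ\varphi^{\rm H}_s)\|\leq C\hbar\|b\|_{C^\ell},
\]
where $\varphi_s^{\rm H}$ is the flow of $\frac12p^2+V+\Phi_s$. All derivatives of $\Phi_s$ are bounded uniformly in $N$. Hence $C$ does not depend on $N$, and $\varphi_s^{\rm H}$ maps the support of $f_0$ into a fixed ball $K$. This gives \eqref{eq:tight} for $n=0$.

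Let $n\geq1$. Conjugation by $F_\tau^{-1}=RG_\tau^{-1}$ is a composition of Dyson series, generated by $B$ and by the paths $B^{(j)}-\Pi B^{(j)}$ from Lemma~\ref{lem:fact}. These paths are holomorphic in $\lambda$ and bounded in $\cA_{r/4}$, uniformly in $N$. By \eqref{eq:Newton}, $B^{(j)}$ vanishes to order $2^j$ at $\lambda=0$, so only finitely many terms contribute at order $n$. After conjugation with $U_s$, we see that $f_{N,s}^{\pm,n}(b)$ is a finite sum of integrals, over bounded sets of times, of terms
\[
N^{-1}\hbar^{-l}\tr\omega_s\,[A_1,[\dots[A_l,\Op(b)]\dots]],\qquad l\leq n .
\]
By Lemma~\ref{lem:real} and \eqref{eq:CV}, the symbols of the $A_i$ are bounded with all derivatives, uniformly in $N$. Replacing commutators by Poisson brackets with \eqref{eq:Moyal} reduces \eqref{eq:tight} to the case $n=0$.

For $b\in C_c^\infty$, \eqref{eq:qRH} and \eqref{eq:tight} show that $s\mapsto f_{N,s}^{\pm,n}(b)$ is Lipschitz, uniformly in $N$. By a diagonal argument, every sequence of $N$ has a subsequence along which all these functions converge. By \eqref{eq:tight}, the limits $f_s^{\pm,n}$ are distributions supported in $K$, and the convergence extends to all $b$ that are bounded with all derivatives. This includes $b=e^{ik\cdot x}$ and $b=a$.

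We now pass to the limit in \eqref{eq:qRH}, order by order, using \eqref{eq:Moyal}. In the $k$-integral we use dominated convergence, since the bounds from \eqref{eq:tight} grow only polynomially in $k$. At order zero we obtain a probability measure that solves the Vlasov equation with datum $f_0$. It equals $f_s$ by uniqueness \cite{Do}. The higher orders give \eqref{eq:RH1} and \eqref{eq:RH2}. By \eqref{eq:bc}, $\gamma_0^+-\omega$ has only negative modes and $\gamma_0^--\omega$ has only positive modes, which gives \eqref{eq:RH3}.

Thus the limit solves \eqref{eq:RH}, and by uniqueness the full sequence converges. The functions $S_N'(\lambda)=\sum_n\lambda^nf_{N,t}^{+,n}(a)$ are uniformly bounded for $|\lambda|<\lambda_*$, and each of their Taylor coefficients converges. This proves the remaining claims.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The function $D_N=Z_Ne^{-NS_N/\hbar}$ is holomorphic for $|\lambda|<\lambda_*$, and $D_N(0)=1$. By \eqref{eq:Z},
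\begin{align}\label{eq:final}
\Lambda_{N,t}(\lambda)=S_N(\lambda)-\lambda\int af_t+\frac\hbar N\log D_N(\lambda).
\end{align}

For closed shells, Lemma~\ref{lem:step2} gives $|D_N|\leq C$. The Schwarz lemma then provides $\lambda_0<\lambda_*$, independent of $N$, with $|D_N-1|\leq\frac12$ for $|\lambda|\leq\lambda_0$. So $Z_N$ has no zeros there, and the last term in \eqref{eq:final} is $O(\hbar/N)$. With Lemma~\ref{lem:step3} this proves the first part of (ii'). Since $c_{N,n}=N\hbar^{n-1}\Lambda_{N,t}^{(n)}(0)$ for $n\geq2$, Cauchy's formula gives \eqref{eq:cumulants}.

For general initial data, consider the subharmonic functions $g_N=\frac\hbar N\log|D_N|$. They satisfy $g_N(0)=0$. By Lemma~\ref{lem:step2} and \eqref{eq:ass-psi}, $g_N\leq\eps_N$ on the disc $|\lambda|<\lambda_*$, with $0\leq\eps_N\to0$. On the real axis the $g_N$ are uniformly Lipschitz, because $|S_N'|\leq C$ and $|\frac\hbar N\partial_\lambda\log Z_N|\leq\|O\|$ there.

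Suppose that $g_N(\lambda)\leq-2\eta<0$ along a subsequence, for some real $\lambda$ in the disc. Then $g_N\leq-\eta$ on a fixed compact interval of positive length, which does not contain $0$. Let $\theta>0$ be the harmonic measure of this interval, seen from $0$, in the disc with the interval removed. The two-constant theorem \cite[Section 4.3]{Ra} gives
\[
0=g_N(0)\leq-\theta\eta+\eps_N,
\]
which is false for large $N$. Hence $g_N\to0$ on $(-\lambda_*,\lambda_*)$. Taking real parts in \eqref{eq:final} and using Lemma~\ref{lem:step3}, we get $\Lambda_{N,t}\to\mathrm{Re}\,\Lambda_t$ on this interval.

Finally, $\Lambda_t$ is real there. Indeed, conjugating all coefficients and exchanging $f^+$ with $f^-$ maps solutions of \eqref{eq:RH} to solutions, so $\overline{f_s^{+,n}}=f_s^{-,n}$ by uniqueness. On the other hand, $\int af_t^{-,n}=\int af_t^{+,n}$ by \eqref{eq:RH2}. This proves (i').
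\end{proof}

\end{document}
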